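\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\NT}{\mathsf{NT}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\jmin}{j_\ast}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Partitions with prescribed power sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

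\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of McKinley, Michelen, and Perkins for the number of integer partitions with finitely many prescribed power sums. One Riemann sum estimate yields both the partition function and a central limit theorem. A pigeonhole argument, which replaces the equidistribution theorem of Green and Tao, then gives the local central limit theorem by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

A partition $\lambda$ is a finite unordered list of positive integers, called its parts. Hardy and Ramanujan~\cite{HR} showed that the number of partitions whose parts add up to $n$ is
\[
\frac{1+o(1)}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}}\,.
\]
Wright~\cite{Wright} proved the analogous formula when the sum of the $k$th powers of the parts is prescribed instead, and Szekeres~\cite{Szekeres} treated the case in which both the sum and the number of the parts are prescribed. McKinley, Michelen, and Perkins~\cite{MMP} found a common generalization: any finite collection of power sums may be fixed, and the exponent is the value of an entropy maximization problem.

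To our knowledge theirs is the only previous proof of the general formula. It constructs a measure on partitions whose expected power sums are exactly the prescribed ones, expands the parameters and the entropy of this measure, and proves a local central limit theorem by the circle method. The last step is the longest. Its minor arcs are handled with a quantitative equidistribution theorem of Green and Tao~\cite{GT} and a case analysis, and its major arcs with cumulant and Lindeberg-type estimates.

Here we keep the probabilistic setting but need only two estimates.
\begin{itemize}
\item Lemma~\ref{lemZ} gives the asymptotics of the partition function, uniformly in its parameters. A moment generating function is a ratio of two partition functions, so this also gives the central limit theorem. We use the parameters of the limiting problem as they are, and never compute a discrete mean, variance, or entropy.
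\item Lemma~\ref{lemLattice} says that a polynomial whose values are near integers is near an integer-valued polynomial. It bounds the characteristic function by a fixed integrable function on a whole fundamental domain, so there is no division into major and minor arcs.
\end{itemize}
Far from the integer-valued polynomials, the second estimate is much weaker than the bound in~\cite{MMP}. Our main observation is that dominated convergence tolerates the loss of an arbitrary power, and that with this loss the pigeonhole principle suffices.

Several ingredients come from earlier work. The product measure goes back to Fristedt~\cite{Fristedt}, and the role of integer-valued polynomials was identified in~\cite{MMP}. B\'aez-Duarte~\cite{BD} proved the Hardy--Ramanujan formula using an approximate saddle point and $L^1$ convergence of characteristic functions; see also Romik~\cite{Romik} for a probabilistic proof of Szekeres' formula. Fern\'andez and Maci\'a~\cite{FM} recently followed B\'aez-Duarte's route for a single power. They rely on a bound of Tenenbaum, Wu, and Li~\cite{TWL} for the monomial version of the sum in Lemma~\ref{lemLattice}. Fourier inversion on a fundamental domain, together with short integer relations that control the characteristic function, appears in work of Kuperberg, Lovett, and Peled~\cite{KLP}. Finally, our use of finite differences and interpolation is close to arguments for counting integer points near a curve~\cite{HS,Letendre}.

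\subsection{Main result}

Fix a finite set $J$ of non-negative integers with $d:=\max J\ge1$, and put $\jmin:=\min J$. The \emph{profile} of a partition $\lambda$ is the vector $\bX(\lambda)=(\sum_{x\in\lambda}x^j)_{j\in J}$, and $p(\bN)$ is the number of partitions with profile $\bN$. For $\balpha\in(0,\infty)^J$ set
\[
\bN(\balpha,n)=\big(\lfloor\alpha_jn^{(j+1)/2}\rfloor\big)_{j\in J}\,,\qquad \tilde p_n(\balpha)=p(\bN(\balpha,n))\,.
\]

For $\bt\in\R^J$ write $Q_{\bt}(x)=\sum_{j\in J}t_jx^j$, and define
\begin{gather*}
\Lambda=\{\bq\in\R^J: Q_{\bq}(\Z)\subseteq\Z\}\,,\qquad \QQ_J=\Lambda\cap(-1/2,1/2]^J\,,\\
\NT=\{\bN\in\Z^J:\bq\cdot\bN\in\Z\text{ for all }\bq\in\Lambda\}\,.
\end{gather*}
Every profile lies in $\NT$, because $\bq\cdot\bX(\lambda)=\sum_{x\in\lambda}Q_{\bq}(x)$. Call $\balpha$ \emph{$n$-feasible} when $\bN(\balpha,n)\in\NT$. The hypothesis on $\balpha$ is the one made in~\cite{MMP}.

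\begin{assumption}\label{A1}
For some $\bbeta\in(\R\setminus\{0\})^J$, the function $f^*(x)=1/(e^{Q_{\bbeta}(x)}-1)$ satisfies $\int_0^\infty x^jf^*(x)\,dx=\alpha_j$ for all $j\in J$.
\end{assumption}

With $G(\eta)=(\eta+1)\log(\eta+1)-\eta\log\eta$, let
\begin{equation}\label{eqM}
M(\balpha)=\sup\left\{\int_0^\infty G(f(x))\,dx\ :\ \int_0^\infty x^jf(x)\,dx=\alpha_j\text{ for all }j\in J\right\},
\end{equation}
where $f$ ranges over non-negative measurable functions.

\begin{theorem}[McKinley, Michelen, and Perkins]\label{thmMain}
Let $\balpha$ satisfy Assumption~\ref{A1}. If $\balpha$ is not $n$-feasible then $\tilde p_n(\balpha)=0$. As $n\to\infty$ through the remaining values,
\[
\tilde p_n(\balpha)=(c(\balpha)+o(1))\,\theta_n\,\frac{e^{\sqrt n\,M(\balpha)}}{n^{b(J)}}\,.
\]
\end{theorem}

The constants are
\[
b(J)=\frac{\jmin+|J|}{4}+\frac12\sum_{j\in J}j\,,\qquad
c(\balpha)=\frac{|\QQ_J|\,\kappa(\bbeta)^{1/2}}{(2\pi)^{(\jmin+|J|)/2}(\det\Sigma)^{1/2}}\,,
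\]
where
\[
\kappa(\bbeta)=\begin{cases}\beta_{\jmin}&\text{if }\jmin\ge1,\\ 1-e^{-\beta_0}&\text{if }\jmin=0,\end{cases}
\qquad
\Sigma=\left(\int_0^\infty\frac{x^{i+j}e^{Q_{\bbeta}(x)}}{(e^{Q_{\bbeta}(x)}-1)^2}\,dx\right)_{i,j\in J}.
\]
The factor $\theta_n$ accounts for rounding. It equals $1$ if $0\notin J$, and $\exp\big(-\beta_0(\alpha_0\sqrt n-\lfloor\alpha_0\sqrt n\rfloor)\big)$ if $0\in J$.

\subsection{Remarks on the statement}

Theorem~\ref{thmMain} is Theorem~1 of~\cite{MMP}. The constant $c(\balpha)$ is the same as there, by the equality case of~\eqref{eqLegendre} below. We have made three small corrections to the statement in the arXiv version.

First, the factor $\theta_n$ is missing there. It is needed when $0\in J$, since changing the number of parts by one changes the count by a constant factor. For example, if $J=\{0,1\}$ and $\balpha=(1,1)$, then $\tilde p_{m^2-1}(\balpha)/\tilde p_{m^2}(\balpha)$ is the proportion of partitions of $m^2$ into $m$ parts that have a part equal to $1$. This tends to $e^{-\beta_0}$, while the formula without $\theta_n$ would give the limit $1$.

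Second, the condition defining $\NT$ is printed there without the sum over $j$. The condition above is the one used in the proofs of~\cite{MMP}.

Third, $M(\balpha)$ is written there as a maximum over integrable functions, but the optimizer $f^*$ is not integrable when $\jmin\ge1$. Lemma~\ref{lemM} shows that this does not affect the value.

\subsection{Organization and notation}

Section~\ref{secExact} writes $p(\bN)$ in terms of a partition function and a probability. Section~\ref{secZ} estimates the former, and Section~\ref{secCLT} estimates the latter and completes the proof.

Throughout, $L=\sqrt n$, and $D$ is the diagonal matrix with entries $L^{j+1/2}$, $j\in J$. We write $|\cdot|$ for the Euclidean norm, $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $\Delta$ for the forward difference operator. Implied constants may depend on $J$ and $\bbeta$.

We will use Newton's formula $q(x)=\sum_{i=0}^d\Delta^iq(k)\binom{x-k}{i}$ for polynomials of degree at most $d$. It shows that if $q$ takes integer values at $d+1$ consecutive integers, then $q(\Z)\subseteq\Z$ and the coefficients of $q$ lie in $\frac1{d!}\Z$. In particular $\Z^J\subseteq\Lambda\subseteq\frac1{d!}\Z^J$, so $\Lambda$ is a lattice in which $\Z^J$ has index $|\QQ_J|$.

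\section{Product measures and maximum entropy}\label{secExact}

We first note that $Q_{\bbeta}>0$ on $(0,\infty)$. Indeed, a positive root would make the integrals in Assumption~\ref{A1} diverge, and the sign is then fixed by $\alpha_j>0$. The ratio $Q_{\bbeta}(x)/(x^{\jmin}+x^d)$ has non-zero limits at $0$ and $\infty$, so it is bounded below by a positive constant. Since $x^j\le x^{\jmin}+x^d$ for $j\in J$, there are $\delta>0$ and a closed ball $K\subset\R^J$ centered at $\bbeta$ such that
\begin{equation}\label{eqPos}
Q_{\bgamma}(x)\ge\delta\,(x^{\jmin}+x^d)\qquad\text{for all }\bgamma\in K\text{ and }x>0\,.
\end{equation}

For $\bgamma\in K$ define the partition function
\[
Z(\bgamma)=\sum_\lambda\exp\Big(-\sum_{x\in\lambda}Q_{\bgamma}(x/L)\Big)=\prod_{k\ge1}\frac1{1-e^{-Q_{\bgamma}(k/L)}}\,,
\]
where the sum is over all partitions, including the empty one. It is finite by~\eqref{eqPos}, and the term indexed by $\lambda$ equals $\exp(-\sqrt L\,\bgamma\cdot D^{-1}\bX(\lambda))$.

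Choose $\lambda$ at random with probability proportional to its term in $Z(\bbeta)$, and let $\bX=\bX(\lambda)$. By the product formula, the multiplicities $Y_k$ of the parts $k\ge1$ are independent, with
\[
\P(Y_k=m)=(1-\rho_k)\rho_k^m\,,\qquad\rho_k=e^{-Q_{\bbeta}(k/L)}\,.
\]
Partitions with the same profile are equally likely, and so
\begin{equation}\label{eqExact}
p(\bN)=Z(\bbeta)\,\exp\Big(\sum_{j\in J}\beta_jN_jL^{-j}\Big)\,\P(\bX=\bN)\,.
\end{equation}

The continuous counterpart of $\log Z$ is
\[
\Phi(\bgamma)=\int_0^\infty F_{\bgamma}(x)\,dx\,,\qquad\text{where }F_{\bgamma}(x)=-\log\big(1-e^{-Q_{\bgamma}(x)}\big)\,.
\]
This is also finite on $K$ by~\eqref{eqPos}, and it determines the growth rate.

\begin{lemma}\label{lemM}
We have $M(\balpha)=\Phi(\bbeta)+\bbeta\cdot\balpha$. The supremum in~\eqref{eqM} is attained at $f^*$, and its value is unchanged if $f$ is required to be integrable.
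\end{lemma}

\begin{proof}
Since $G'(\eta)=\log(1+1/\eta)$ is decreasing, for $z>0$ and $\eta\ge0$ we have
\begin{equation}\label{eqLegendre}
G(\eta)\le z\eta-\log(1-e^{-z})\,,\qquad\text{with equality at }\eta=\frac1{e^z-1}\,.
\end{equation}
Take $z=Q_{\bbeta}(x)$ and $\eta=f(x)$ and integrate. This gives $\int G(f)\le\bbeta\cdot\balpha+\Phi(\bbeta)$ for every $f$ allowed in~\eqref{eqM}, with equality for $f^*$.

For the last claim, consider the integrable function $f^*\one_{[\varepsilon,\infty)}+Q_{\bs}\one_{[1,2]}$. The Gram matrix $(\int_1^2x^{i+j}dx)_{i,j\in J}$ is invertible, so a unique $\bs$ gives this function the moments $\balpha$, and $\bs\to0$ as $\varepsilon\to0$. Hence the function is non-negative for small $\varepsilon$, and its value in~\eqref{eqM} tends to that of $f^*$.
\end{proof}

\section{Asymptotics of $Z$}\label{secZ}

The quantity $\log Z(\bgamma)=\sum_{k\ge1}F_{\bgamma}(k/L)$ is a Riemann sum. We remove the logarithmic singularity of $F_{\bgamma}$ at $0$, sum it by Stirling's formula, and apply the trapezoid rule to what is left.

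\begin{lemma}\label{lemZ}
Uniformly for $\bgamma\in K$,
\[
\log Z(\bgamma)=L\,\Phi(\bgamma)-\frac{\jmin}2\log(2\pi L)+\frac12\log\kappa(\bgamma)+O(1/L)\,.
\]
Moreover, $\Phi$ is smooth near $\bbeta$. Its gradient at $\bbeta$ is $-\balpha$, and its Hessian there is $\Sigma$, which is positive definite.
\end{lemma}

\begin{proof}
Write $F_{\bgamma}(x)=\jmin\log(1/x)\one_{x\le1}+g_{\bgamma}(x)$. For $x\le1$ we have
\[
g_{\bgamma}(x)=-\log\frac{Q_{\bgamma}(x)}{x^{\jmin}}-\log\frac{1-e^{-Q_{\bgamma}(x)}}{Q_{\bgamma}(x)}\,.
\]
Here $Q_{\bgamma}(x)/x^{\jmin}$ is a polynomial that is at least $\delta$, and $(1-e^{-z})/z$ is smooth and positive on $\R$. So $g$ is a smooth function of $(\bgamma,x)$ on $K\times[0,1]$, and $g_{\bgamma}(0)=-\log\kappa(\bgamma)$. On $K\times[1,\infty)$ we have $g=F$ and $Q_{\bgamma}(x)\ge\delta x$, so there $g$ and each of its partial derivatives is $O(e^{-\delta x/2})$. The two pieces agree at $x=1$.

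We may therefore differentiate $\Phi(\bgamma)=\jmin+\int_0^\infty g_{\bgamma}$ under the integral sign. Since $\partial g_{\bgamma}(x)/\partial\gamma_j=-x^j/(e^{Q_{\bgamma}(x)}-1)$, the gradient and Hessian are as claimed. For $\bs\neq0$, the number $\bs^T\Sigma\bs$ is the integral of $Q_{\bs}^2$ against a positive weight, and so is positive.

Now apply the trapezoid rule on $I_k=[k/L,(k+1)/L]$. Unless $1$ is interior to $I_k$,
\[
\left|\frac{g_{\bgamma}(k/L)+g_{\bgamma}((k+1)/L)}2-L\int_{I_k}g_{\bgamma}\right|\le\frac{\sup_{I_k}|g_{\bgamma}''|}{12L^2}=O\big(L^{-2}e^{-\delta k/(2L)}\big)\,.
\]
On the exceptional interval, if there is one, the left side is $O(1/L)$ because $g_{\bgamma}$ is Lipschitz uniformly in $\bgamma$. Summing over $k\ge0$ gives
\[
\sum_{k\ge1}g_{\bgamma}(k/L)=L\,(\Phi(\bgamma)-\jmin)+\frac12\log\kappa(\bgamma)+O(1/L)\,.
\]
With $m=\lfloor L\rfloor$, Stirling's formula gives
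\[
\sum_{k=1}^m\log\frac Lk=m\log\frac Lm+m-\frac12\log(2\pi m)+O(1/m)=L-\frac12\log(2\pi L)+O(1/L)\,.
\]
Adding $\jmin$ times the last display to the one before it proves the lemma.
\end{proof}

\section{The local CLT}\label{secCLT}

It remains to estimate the probability in~\eqref{eqExact}. Let $\nu$ be the density of the centered Gaussian distribution on $\R^J$ with covariance matrix $\Sigma$.

\begin{theorem}\label{thmLCLT}
As $n\to\infty$, uniformly over $\bN\in\NT$,
\[
\P(\bX=\bN)=\frac{|\QQ_J|}{\det D}\Big(\nu\big(D^{-1}\bN-\sqrt L\,\balpha\big)+o(1)\Big)\,.
\]
\end{theorem}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $\bN=\bN(\balpha,n)$. We have seen that $p(\bN)=0$ if $\bN\notin\NT$, so suppose $\bN\in\NT$. Since $N_j=\lfloor\alpha_jL^{j+1}\rfloor$, we have $D^{-1}\bN-\sqrt L\,\balpha\to0$ and
\[
\sum_{j\in J}\beta_jN_jL^{-j}=L\,\bbeta\cdot\balpha+\log\theta_n+o(1)\,.
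\]
Inserting Lemma~\ref{lemZ} and Theorem~\ref{thmLCLT} into~\eqref{eqExact} gives
\[
p(\bN)\sim\frac{\kappa(\bbeta)^{1/2}e^{L\Phi(\bbeta)}}{(2\pi L)^{\jmin/2}}\cdot\theta_ne^{L\bbeta\cdot\balpha}\cdot\frac{|\QQ_J|}{(2\pi)^{|J|/2}(\det\Sigma)^{1/2}\det D}\,.
\]
This is the stated formula, by Lemma~\ref{lemM} and the identity $L^{\jmin/2}\det D=n^{b(J)}$.
\end{proof}

To prove Theorem~\ref{thmLCLT}, define
\[
\widehat{\bX}=D^{-1}\bX-\sqrt L\,\balpha\,,\qquad\varphi_n(\bu)=\E\,e^{2\pi i\,\bu\cdot\widehat{\bX}}\,.
\]
We find the pointwise limit of $\varphi_n$, then bound $|\varphi_n|$, and finally apply dominated convergence.

\subsection{The pointwise limit}

We use the continuity theorem for moment generating functions~\cite{Curtiss}: if $V_n$ and $V$ are real random variables with $\E e^{\tau V_n}\to\E e^{\tau V}<\infty$ for all $\tau\in[-1,1]$, then $V_n$ converges to $V$ in distribution.

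\begin{lemma}\label{lemCLT}
For each $\bu\in\R^J$ we have $\varphi_n(\bu)\to e^{-2\pi^2\bu^T\Sigma\bu}$.
\end{lemma}

\begin{proof}
Fix $\bs\in\R^J$. For large $n$ the point $\bgamma=\bbeta-\bs/\sqrt L$ lies in $K$, and $\E\,e^{\bs\cdot D^{-1}\bX}=Z(\bgamma)/Z(\bbeta)$. By Lemma~\ref{lemZ}, the continuity of $\kappa$, and Taylor's theorem,
\[
\log\E\,e^{\bs\cdot\widehat{\bX}}=L\big(\Phi(\bbeta-\bs/\sqrt L)-\Phi(\bbeta)\big)-\sqrt L\,\bs\cdot\balpha+o(1)=\tfrac12\bs^T\Sigma\bs+o(1)\,.
\]
Taking $\bs=\tau\bu$ shows that $\bu\cdot\widehat{\bX}$ converges in distribution to a centered Gaussian of variance $\bu^T\Sigma\bu$.
\end{proof}

\subsection{Bounding the characteristic function}

Let $\rho=\min_{0\le x\le1}e^{-Q_{\bbeta}(x)}$, so that $0<\rho\le\rho_k<1$ for $1\le k\le L$. For these $k$ and any real $x$,
\[
\big|\E\,e^{2\pi ixY_k}\big|^{-2}=1+\frac{4\rho_k\sin^2(\pi x)}{(1-\rho_k)^2}\ge1+4\rho\|x\|^2\ge e^{2\rho\|x\|^2}\,,
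\]
where the last step uses $1+z\ge e^{z/2}$ for $z\in[0,1]$. Since $\bt\cdot\bX=\sum_kY_kQ_{\bt}(k)$, independence gives
\begin{equation}\label{eqChar}
|\varphi_n(D\bt)|\le e^{-\rho S(\bt)}\,,\qquad\text{where }S(\bt)=\sum_{1\le k\le L}\|Q_{\bt}(k)\|^2\,.
\end{equation}

The sum $S$ vanishes on $\Lambda$. The next lemma shows that it grows at least like a small power of the rescaled distance to $\Lambda$.

\begin{lemma}\label{lemLattice}
Let $A=(2d+1)(d+1/2)$. There is a constant $C$, depending only on $d$, such that for all $L\ge1$ and $\bt\in\R^J$,
\[
\min_{\bq\in\Lambda}|D(\bt-\bq)|\le C\,(1+S(\bt))^A\,.
\]
\end{lemma}

\begin{proof}
Put $B=\lfloor4^{d+1}S(\bt)\rfloor+1$. It suffices to find $\bq\in\Lambda$ with $L^{j+1/2}|t_j-q_j|=O_d(B^A)$ for all $j\in J$. Let $C_0\ge d+1$ be a constant depending only on $d$, chosen below. If $L\le C_0B^{2d+1}$, then a nearest point of $\Z^J$ to $\bt$ will do. So assume $L>C_0B^{2d+1}$, and set
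\[
h=\left\lfloor\frac{L}{(d+1)B}\right\rfloor\ge1\,,\qquad\text{so that}\qquad\frac Lh\le2(d+1)B\,.
\]

Write $Q_{\bt}(k)=m_k+r_k$ with $m_k\in\Z$ and $|r_k|=\|Q_{\bt}(k)\|$. The interval $[1,L]$ contains $B$ disjoint blocks of $(d+1)h$ consecutive integers. By the pigeonhole principle, one such block $I$ satisfies
\begin{equation}\label{eqBlock}
\sum_{k\in I}r_k^2\le\frac{S(\bt)}B<4^{-(d+1)}\,.
\end{equation}
Let $q(x)=\sum_{j=0}^dq_jx^j$ be the polynomial with $q(k)=m_k$ at the first $d+1$ points of $I$. By Newton's formula, $q(\Z)\subseteq\Z$ and each $q_j$ lies in $\frac1{d!}\Z$.

We claim that $q(k)=m_k$ on all of $I$. Suppose $k,\dots,k+d+1\in I$. Since $\Delta^{d+1}Q_{\bt}=0$, we have $\Delta^{d+1}m_k=-\Delta^{d+1}r_k$. The left side is an integer. The right side has absolute value less than $1$, because~\eqref{eqBlock} gives $|r_\ell|<2^{-(d+1)}$ for $\ell\in I$. Hence $\Delta^{d+1}m_k=0$. The values $q(k)$ satisfy the same recurrence with the same initial terms, and the claim follows.

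Thus the polynomial $R=Q_{\bt}-q=\sum_{j=0}^dR_jx^j$ satisfies $R(k)=r_k$ on $I$. Split $I$ into its $h$ residue classes modulo $h$. By~\eqref{eqBlock}, one class $\{k_0,\dots,k_d\}$ has $|R(k_i)|\le h^{-1/2}$ for all $i$. Lagrange interpolation at these points gives
\[
R(Lx)=\sum_{i=0}^dR(k_i)\prod_{\ell\ne i}\frac{Lx-k_\ell}{k_i-k_\ell}\,.
\]
Both coefficients of each linear factor are at most $L/h$ in absolute value. Comparing coefficients of $x^j$, we obtain
\begin{equation}\label{eqCoeff}
L^{j+1/2}|R_j|\le(d+1)2^d\,(L/h)^{d+1/2}\le C_1B^{d+1/2}\qquad\text{for }0\le j\le d\,,
\end{equation}
where $C_1=(d+1)2^d(2d+2)^{d+1/2}$.

Choose $C_0=(d!\,C_1)^2$. For $j\notin J$, the bound~\eqref{eqCoeff} gives $|q_j|=|R_j|\le C_1B^{d+1/2}L^{-1/2}<1/d!$, and so $q_j=0$. Therefore $\bq=(q_j)_{j\in J}$ belongs to $\Lambda$. Since $t_j-q_j=R_j$ for $j\in J$, the required bound follows from~\eqref{eqCoeff}.
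\end{proof}

\subsection{Fourier inversion}

\begin{proof}[Proof of Theorem~\ref{thmLCLT}]
Let
\[
W_n=\{\bu\in\R^J:|\bu|\le|\bu-D\bq|\text{ for all }\bq\in\Lambda\}
\]
be the Voronoi cell of the lattice $D\Lambda$. Up to a null set, $D^{-1}W_n$ is a fundamental domain for $\Lambda$.

Let $\bN\in\NT$ and $\by=D^{-1}\bN-\sqrt L\,\balpha$. Since $\bX$ also lies in $\NT$, the function $\bt\mapsto\E\,e^{2\pi i\,\bt\cdot(\bX-\bN)}$ is $\Lambda$-periodic. Its integral over $[0,1]^J$, which equals $\P(\bX=\bN)$, is therefore $|\QQ_J|$ times its integral over $D^{-1}W_n$. Substituting $\bu=D\bt$ gives
\[
\frac{\det D}{|\QQ_J|}\,\P(\bX=\bN)=\int_{W_n}\varphi_n(\bu)\,e^{-2\pi i\,\bu\cdot\by}\,d\bu\,.
\]
On the other hand, $\nu(\by)=\int_{\R^J}e^{-2\pi^2\bu^T\Sigma\bu}e^{-2\pi i\,\bu\cdot\by}\,d\bu$. Hence
\begin{equation}\label{eqL1}
\left|\frac{\det D}{|\QQ_J|}\,\P(\bX=\bN)-\nu(\by)\right|\le\int_{\R^J}\left|\one_{W_n}(\bu)\varphi_n(\bu)-e^{-2\pi^2\bu^T\Sigma\bu}\right|d\bu\,,
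\end{equation}
and the right side does not depend on $\bN$.

Every non-zero vector of $D\Lambda$ has length at least $\sqrt L/d!$, so each fixed $\bu$ lies in $W_n$ for large $n$. By Lemma~\ref{lemCLT}, the integrand in~\eqref{eqL1} tends to $0$ pointwise. For $\bu\in W_n$ and $\bt=D^{-1}\bu$, the minimum in Lemma~\ref{lemLattice} equals $|\bu|$. So~\eqref{eqChar} gives
\[
\one_{W_n}(\bu)\,|\varphi_n(\bu)|\le\exp\big(\rho-\rho\,(|\bu|/C)^{1/A}\big)\,.
\]
This bound is independent of $n$ and integrable over $\R^J$. By dominated convergence, the right side of~\eqref{eqL1} tends to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} L.~B\'aez-Duarte. Hardy--Ramanujan's asymptotic formula for partitions and the central limit theorem. \emph{Adv. Math.}, 125:114--120, 1997.

\bibitem{Curtiss} J.~H. Curtiss. A note on the theory of moment generating functions. \emph{Ann. Math. Statist.}, 13:430--433, 1942.

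\bibitem{FM} J.~L. Fern\'andez and V.~J. Maci\'a. Power partitions and Hayman functions. arXiv:2602.18575, 2026.

\bibitem{Fristedt} B.~Fristedt. The structure of random partitions of large integers. \emph{Trans. Amer. Math. Soc.}, 337:703--735, 1993.

\bibitem{GT} B.~Green and T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math. (2)}, 175:465--540, 2012.

\bibitem{HR} G.~H. Hardy and S.~Ramanujan. Asymptotic formulae in combinatory analysis. \emph{Proc. London Math. Soc. (2)}, 17:75--115, 1918.

\bibitem{HS} M.~N. Huxley and P.~Sargos. Points entiers au voisinage d'une courbe plane de classe $C^n$. \emph{Acta Arith.}, 69:359--366, 1995.

\bibitem{KLP} G.~Kuperberg, S.~Lovett, and R.~Peled. Probabilistic existence of regular combinatorial structures. \emph{Geom. Funct. Anal.}, 27:919--972, 2017.

\bibitem{Letendre} P.~Letendre. The number of integer points close to a polynomial. arXiv:1901.10004, 2019.

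\bibitem{MMP} G.~McKinley, M.~Michelen, and W.~Perkins. Maximum entropy and integer partitions. arXiv:2012.14498, 2020.

\bibitem{Romik} D.~Romik. Partitions of $n$ into $t\sqrt n$ parts. \emph{European J. Combin.}, 26:1--17, 2005.

\bibitem{Szekeres} G.~Szekeres. Some asymptotic formulae in the theory of partitions (II). \emph{Quart. J. Math. Oxford (2)}, 4:96--111, 1953.

\bibitem{TWL} G.~Tenenbaum, J.~Wu, and Y.-L. Li. Power partitions and saddle-point method. \emph{J. Number Theory}, 204:435--445, 2019.

\bibitem{Wright} E.~M. Wright. Asymptotic partition formulae. III. Partitions into $k$-th powers. \emph{Acta Math.}, 63:143--191, 1934.

\end{thebibliography}

\end{document}
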